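\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\da}{\dagger}
\begin{document}
\title{Purity Information and the Limits of\\
Apparent Wave Function Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An observer $O$ receives copies of a $d$-level object $S$ through an
arbitrary quantum channel and may measure all its records jointly. We ask
how many events $O$ needs to tell a superposition with unknown phases from
the corresponding ensemble of collapsed states. We define an explicit
number $\kappa$ from the singular values of the channel, and prove that
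order $1/\kappa$ events are necessary and order $(\log d)/\kappa$ are
sufficient. This holds for all channels, all amplitudes and all finite
dimensions of $O$. The logarithm is absent for classical records, and for
unital channels with equal amplitudes. The same theorem holds for testing a
Haar-random pure state against the maximally mixed state. It gives the
exact exponent of purity testing, with unlimited quantum memory, under
identical independent local noise of any kind. For $n$ qubits depolarized
with parameter $\lambda$ the number of events is
$\Theta\big((4/(1+3\lambda^4))^{n/2}\big)$. For amplitude damping with
decay probability $\gamma$ it is $(1+\gamma)^n$, up to a factor $O(n)$.
\end{abstract}

\section{Introduction}

An observer learns about a quantum object through an interaction, which
usually passes on only part of the information in its state. Building on
Breuer's study of measurement from inside \cite{Br}, Mayburov \cite{May}
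proposed that this loss explains why the state appears to collapse. In his
model a spin-$\frac12$ object $S$ and an observer $O$ evolve into
$\sum_i a_i|s_i\rangle|O_i\rangle$. He noted that no observable of $O$
separates this state with certainty from its branches. He concluded that
the channel $S\to O$ loses the information about purity, so that $O$ cannot
discriminate pure from mixed states of $S$.

That argument treats one ideal interaction. A general interaction leaves
some coherence in the record, and an observer can store many records and
measure them together. Here we determine, for \emph{every} channel, how
many events it takes before Mayburov's conclusion fails. The answer is
sharp up to a factor $O(\log d)$, where $d=\dim S$, and up to a constant
for large classes of channels.

Several rigorous results are related. Janssens and Maassen \cite{JM}
bounded the coherence that survives one act of information transfer.
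Brand\~ao, Piani and Horodecki \cite{BPH} and Qi and Ranard \cite{QR}
showed that most of many observers receive nearly classical information.
These results concern a single event. The number of events is studied under
the name of purity testing. With single-copy measurements it is
$\Theta(\sqrt d)$ \cite{CCHL}, and tradeoffs for bounded quantum memory are
given in \cite{CGY,GHYZ,AS}. The $\sqrt d$ lower bound persists for joint
measurements behind an entanglement-breaking channel \cite{BNL}. Closest to
our problem, Cotler, Gong and Kannan \cite{CGK} proved an exponential lower
bound for locally depolarized qubits measured two copies at a time. We
allow any channel and any joint measurement, and we prove bounds in both
directions.

Our lower bound starts from the quantum Ingster--Suslina method of
O'Donnell and Wadhwa \cite{OW}, with the symmetric $\chi^2$ divergence of
\cite{TKR}. Such methods were applied to state certification under
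communication constraints in \cite{DSW,Ch}, following the classical theory
of \cite{ACT}. We also use the grouping of eigenvalues by size
\cite{CLO,OW}, and an observable summed over all pairs of copies
\cite{BOW}. A mixed $\ell_1$--$\ell_2$ functional like ours occurs in
classical identity testing \cite{BCG}. For general channels the usual
$\chi^2$ bound has the wrong order, and two further estimates are needed.
Lemma~\ref{split} combines a $\chi^2$ bound and a purification bound in one
expansion. Lemma~\ref{cubic} uses complete positivity to control the
variance of the test without any factor of dimension.

We use the ordinary trace rule for probabilities throughout. Thus our
results say when an observer can refute a description by collapse. They do
not derive the Born rule or the occurrence of single outcomes.

\section{Model of Repeated Measurements}

Let $S$ have the basis $|s_1\rangle,\dots,|s_d\rangle$, $d\ge2$. Fix
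probabilities $p_i=|a_i|^2$ and put
\[
 \rho=\sum_i p_i|s_i\rangle\langle s_i|,\qquad
 \psi_z=\sum_i\sqrt{p_i}\,z_i|s_i\rangle .
\]
The vector $z$ is unknown to $O$ and is the same in all events. We treat
two distributions of $z$ together.
\begin{itemize}
\item[(P)] Unknown phases: the $p_i$ are arbitrary, and the $z_i$ are
independent and uniform on the unit circle.
\item[(H)] Haar-random state: $p_i=1/d$, and $z$ is uniform on the sphere
of radius $\sqrt d$ in $\mathbb C^d$.
\end{itemize}
In each event a copy of $S$ passes through a fixed, known channel $\Lambda$
with finite-dimensional output. The channel includes the detector and the
environment. Put
\[
 V(X)=\Lambda(\rho^{1/2}X\rho^{1/2}),\qquad
 \sigma=V(I),\qquad \omega_z=V(zz^\da).
\]
All $V(X)$ are supported on the support of $\sigma$, so we may take
$\sigma$ invertible.

If the pure state is sent $N$ times, $O$ holds $\omega_z^{\otimes N}$. If
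each copy first collapses to $|s_i\rangle$ with probability $p_i$, then $O$
holds $\sigma^{\otimes N}$. Define
\[
 D_N=\tfrac12\big\|\E\,\omega_z^{\otimes N}-\sigma^{\otimes N}\big\|_1,
 \qquad N_*=\min\{N:D_N\ge\tfrac12\}.
\]
The least sum of the two error probabilities, over all joint measurements,
is $1-D_N$. Since $D_1=0$, we always have $N_*\ge2$.

We write $\langle X,Y\rangle=\tr X^\da Y$, and $E_{ij}$ for the matrix
units. The norm $\|\cdot\|_2$ is the Hilbert--Schmidt norm, both for
matrices and for linear maps between matrix spaces. The letters $c,C$
denote positive absolute constants unless stated otherwise. Let $\Pi X$ be
the diagonal part of $X$ in case (P), and $(\tr X)I/d$ in case (H). Then
$\Pi$ is an orthogonal projection, and
\[
 Z:=zz^\da-I\in\cN:=\ker\Pi,\qquad \omega_z=\sigma+V(Z).
\]
For $X\in\cN$ we have $\tr V(X)=0$.

Next we sort the matrix elements of the record by the ratio of the
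populations that they connect. Let $P_m$ be the spectral projection of
$\sigma$ for $(2^{-m-1},2^{-m}]$, and let $\tau=\sum_m2^{-m}P_m$. Then
$\sigma\le\tau\le2\sigma$. The $k$th \emph{band} of a matrix $Y$ is
\begin{equation}\label{band}
 Y_{[k]}=\sum_mP_{m+k}YP_m
 =\int_0^{2\pi}e^{-ikt}\,U_tYU_t^\da\,\frac{dt}{2\pi},
 \qquad U_t=\sum_me^{imt}P_m .
\end{equation}
Different bands are orthogonal. If $Y$ lies in band $k$, then
$\tau Y=2^{-k}Y\tau$, and therefore
\begin{equation}\label{norms}
 2^{k/2}\|Y\tau^{-1/2}\|_2^2\le\|\sigma^{-1/4}Y\sigma^{-1/4}\|_2^2
 \le2\cdot2^{k/2}\|Y\tau^{-1/2}\|_2^2 .
\end{equation}
For $k\ge0$ define the linear map
\[
 M_kX=V\big((1-\Pi)X\big)_{[k]}\,\tau^{-1/2}.
\]
Let $c_k=(c_{kj})_j$ list the nonzero eigenvalues of $M_k^\da M_k$. There
are fewer than $d^2$ of them. Put
\begin{align}
 \kappa_k&=\max\Big\{\sum_jw_jc_{kj}:\ 0\le w_j\le1,\
            \sum_jw_j^2\le2^k\Big\}\label{max}\\
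 &=\min\big\{2^{k/2}\|c'\|_2+\|c''\|_1:\ c_k=c'+c'',\ c',c''\ge0\big\}.
 \label{min}
\end{align}
The maximum is at most the minimum by Cauchy--Schwarz. If there are at most
$2^k$ eigenvalues, $w_j=1$ and $c'=0$ give equality. Otherwise take
$w_j=\min(1,c_{kj}/t)$ and $c'=tw$, with $t$ chosen so that
$\sum w_j^2=2^k$. In particular,
\begin{equation}\label{ends}
 \kappa_0=\|M_0^\da M_0\|_2,\qquad
 \kappa_k=\|M_k\|_2^2\quad\text{for }k\ge K:=\lceil2\log_2d\rceil .
\end{equation}

The following picture motivates this definition; it is not used in the
proofs. Each singular vector of $M_k$ is a collective mode of the records,
with thermal background about $2^{-k}$ and signal $Nc_{kj}$. Signals below
the background add in quadrature, while those above it add linearly. These
are the two terms of (\ref{min}).

Finally, define
\[
 \kappa=\sum_{k\ge0}\kappa_k,\qquad
 \mu=\max_{0\le r<K}\ \sum_{m\ge0}\kappa_{r+mK},\qquad
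 \chi=\|\beta_V^\da\beta_V\|_2,
\]
where $\beta_VX=\sigma^{-1/4}V(X)\sigma^{-1/4}$ for $X\in\cN$. The two
theorems below hold for every channel, in both cases (P) and (H).

\begin{theorem}\label{lower}
For all $N$, \ $D_N\le CN\min(\kappa,\chi)$.
\end{theorem}

\begin{theorem}\label{upper}
For each $\varepsilon>0$ there is a constant $C_\varepsilon$, depending
only on $\varepsilon$, such that $D_N\ge1-\varepsilon$ whenever
$(N-1)\mu\ge C_\varepsilon$.
\end{theorem}

Let $L$ be the number of residue classes modulo $K$ that contain a $k$ with
$\kappa_k>0$. If $\kappa=0$, then $D_N=0$ for all $N$. Otherwise
$\mu\ge\kappa/L$, and we obtain our main result:
\begin{equation}\label{main}
 \boxed{\ \frac c\kappa\le N_*\le2+\frac{CL}{\kappa},\qquad
 L\le\min\Big\{\lceil2\log_2d\rceil,\
 2+\log_2\frac{\sigma_{\max}}{\sigma_{\min}}\Big\}.\ }
\end{equation}
Here $\sigma_{\max}$ and $\sigma_{\min}$ are the extreme eigenvalues of
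$\sigma$. The second bound on $L$ counts the bands $k\ge0$ that can be
nonzero.

Suppose that all $V(X)$ commute with $\sigma$. This holds for classical
records, and for unital channels when $p_i=1/d$. Then only band $0$ occurs,
and (\ref{norms}) gives $\kappa\le\chi\le2\kappa$. Hence, with $\asymp$
denoting equality up to constant factors,
\begin{equation}\label{comm}
 N_*\asymp1+1/\chi .
\end{equation}

We end this section with the properties of $z$ that the proofs need.

\begin{lemma}\label{random}
In both cases the following hold.
\begin{itemize}
\item[(a)] $\E(zz^\da)^{\otimes2}\le2I$, and
$\E|\langle X,Z\rangle|^2\le\|X\|_2^2$ for $X\in\cN$.
\item[(b)] $(\E|\langle X,Z\rangle|^n)^{1/n}\le2n\|X\|_2$ for $X\in\cN$ and
$n\ge2$.
\item[(c)] Let $h_{ijl}$ be vectors in a Hilbert space, with $h_{iil}=0$ in
case (P) and $\sum_ih_{iil}=0$ in case (H). Then
\[
 \E\Big\|\sum_{ijl}z_i\bar z_jz_lh_{ijl}\Big\|^2
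 \le2\sum_{ijl}\|h_{ijl}\|^2+\sum_i\Big\|\sum_jh_{ijj}\Big\|^2 .
\]
\item[(d)] For each $\varepsilon>0$ there is $t>0$, depending only on
$\varepsilon$, such that $\Pr(\|TZ\|^2\le t\|T\|_2^2)\le\varepsilon$ for
every nonzero linear map $T$ from $\cN$ to a Hilbert space.
\end{itemize}
\end{lemma}

\begin{proof}
In case (H), write a standard complex Gaussian vector as $\xi=Rz$. The
radius $R$ is independent of $z$, and $\E R^2=1$. Hence $\E R^{2n}\ge1$ for
$n\ge1$.

(a) Let $\mathbb F$ be the swap. The second moment is
$I+\mathbb F-\sum_iE_{ii}\otimes E_{ii}$ in case (P), and
$\frac d{d+1}(I+\mathbb F)$ in case (H). Both claims follow.

(b) Hypercontractivity gives $\|f\|_{L^n}\le(n-1)\|f\|_{L^2}$ for quadratic
polynomials in independent signs or Gaussians \cite{OD}. In case (H) apply
it to $\langle X,\xi\xi^\da\rangle=R^2\langle X,Z\rangle$, whose $L^2$ norm
is $\|X\|_2$. In case (P) multiply the $z_i$ by independent signs and
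condition on $z$. The conditional $L^2$ norm is at most $\sqrt2\|X\|_2$.

(c) In case (P) the terms with $l=j$ sum to $\sum_iz_i\sum_jh_{ijj}$. The
other monomials are orthogonal to the $z_i$, and each occurs at most twice.
In case (H), replacing $z$ by $\xi$ can only increase the left side. Use
the Wick expansion
$\xi_i\bar\xi_j\xi_l={:}\xi_i\bar\xi_j\xi_l{:}
+\delta_{ij}\xi_l+\delta_{jl}\xi_i$.
The second term contributes zero. The contribution of the first is
orthogonal to that of the third, and has mean square
$\sum\langle h_{ijl},h_{ijl}+h_{lji}\rangle\le2\sum\|h_{ijl}\|^2$.

(d) Normalize $\|T\|_2=1$. In case (P) we use Ullrich's inequality
\cite{Ul}: for vectors $x_i$ in a Hilbert space,
$\E\log\|\sum z_ix_i\|\ge\frac12\log\sum\|x_i\|^2-C$. Write
$TZ=\sum_{i\ne j}z_i\bar z_jx_{ij}$. A random choice shows that some set
$J$ has $\sum_{i\in J,j\notin J}\|x_{ij}\|^2\ge1/4$. Multiplying the $z_i$,
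$i\in J$, by a common phase $u$ turns $TZ$ into $uf_++f_0+\bar uf_-$, where
$f_+=\sum_{i\in J,j\notin J}z_i\bar z_jx_{ij}$. Average over $u$ and use
the subharmonicity of $v\mapsto\log\|f_++vf_0+v^2f_-\|$. Then apply
Ullrich's inequality twice. This gives
\[
 \E\log\|TZ\|\ge\E\log\|f_+\|\ge-C .
\]
Since $\E\|TZ\|^2\le1$, the negative part of $\log\|TZ\|$ has bounded mean.
Thus $\Pr(\|TZ\|^2\le t)\le C/\log(1/t)$ for $t<1$.

In case (H), $f=R^4\|TZ\|^2=\|T(1-\Pi)\xi\xi^\da\|^2$ is a nonnegative
quartic polynomial in Gaussians with mean $1$. The Carbery--Wright
inequality \cite{CW} gives $\Pr(f\le u)\le Cu^{1/4}$. Hence
\[
 \Pr(\|TZ\|^2\le t)\le\Pr(f\le\sqrt t)+\Pr(R^4>t^{-1/2})
 \le Ct^{1/8}+t^{1/4}.\qedhere
\]
\end{proof}

\section{Measurements and the Loss of Purity Information}

To prove Theorem~\ref{lower} we split the signal $V(Z)$ into two parts,
which are small in different norms. Adding either part alone to $\sigma$
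need not give a positive matrix, so we treat them in a single expansion.

\begin{lemma}\label{split}
Let $A,B$ be linear maps from $\cN$ to traceless matrices, and suppose that
$\omega_z=\sigma+B(Z)+A(Z)+A(Z)^\da$. Put
\[
 \beta X=\sigma^{-1/4}B(X)\sigma^{-1/4},\qquad
 \alpha X=A(X)\sigma^{-1/2},\qquad
 h=\|\beta^\da\beta\|_2+\|\alpha\|_2^2 .
\]
Then $D_N\le CNh$.
\end{lemma}

\begin{proof}
We may assume $Nh\le1$. The ranges of $\alpha$ and $\beta$ are orthogonal
to the unit vector $\sigma^{1/2}$. On the range $\mathcal H$ of $\alpha$
define the density operator $\nu=\alpha\alpha^\da/\|\alpha\|_2^2$, and put
$\tilde\alpha=\nu^{-1/4}\alpha$. The singular value decomposition gives
$\|\tilde\alpha^\da\tilde\alpha\|_2=\|\alpha\|_2^2$. If $\alpha=0$, omit
all terms below that contain it. Put
\[
 s(z)=\max\{\|\beta^\da\beta Z\|_2,\
 \|\tilde\alpha^\da\tilde\alpha Z\|_2\},\qquad
 \cG=\{z:Ns(z)\le\eta\},\qquad\eta=42^{-2}.
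\]
By Lemma~\ref{random}(a), $\E s^2\le h^2$. Hence
$\Pr(\cG^c)\le(Nh/\eta)^2$.

Expand $\omega_z^{\otimes N}=\sum_{r,a,b}W_{rab}$. Here $W_{rab}$ collects
the terms with $r$ factors $B(Z)$, $a$ factors $A(Z)$, $b$ factors
$A(Z)^\da$, and $\sigma$ elsewhere. With $n=r+a+b$ we claim that
\begin{equation}\label{term}
 \|\E1_\cG W_{rab}\|_1\le3^n\Big(\frac{N^n}{r!\,a!\,b!}\Big)^{1/2}
 \Big\|\E1_\cG\,(\beta Z)^{\otimes r}\otimes(\tilde\alpha Z)^{\otimes a}
 \otimes(\overline{\tilde\alpha Z})^{\otimes b}\Big\| .
\end{equation}

Assign each of the $N$ records independently and uniformly to one of three
sets $J_1,J_2,J_3$. Let $W'$ retain the terms of $W_{rab}$ whose factors
$B(Z)$, $A(Z)$, $A(Z)^\da$ lie in $J_1$, $J_2$, $J_3$ respectively. Then
$W_{rab}$ is $3^n$ times the average of $W'$, so it suffices to treat a
fixed partition.

Let $B_r$ be the sum of the products on $J_1$ with $r$ factors $B(Z)$ and
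$\sigma$ elsewhere. Define the rectangular operator
\[
 \Xi=\E1_\cG\,B_r\otimes
 |(\alpha Z)^{\otimes a}\rangle\langle(\alpha Z)^{\otimes b}| .
\]
Regard matrices $x,y$ as vectors in a doubled space, so that the partial
trace of $|x\rangle\langle y|$ is $xy^\da$. Define $\mathcal U_a$ on
$\mathcal H^{\otimes a}$ as follows. It places the $a$ factors, in order,
on an $a$-element subset of $J_2$, places $\sigma^{1/2}$ on the rest of
$J_2\cup J_3$, and sums over the subsets. Different subsets give orthogonal
vectors, so $\|\mathcal U_a\|^2\le N^a/a!$. Define $\mathcal U'_b$ in the
same way with subsets of $J_3$. Then $\E1_\cG W'$ is a partial trace of
$\mathcal U_a\Xi(\mathcal U'_b)^\da$, and so
\[
 \|\E1_\cG W'\|_1\le\big(N^{a+b}/(a!\,b!)\big)^{1/2}\|\Xi\|_1 .
\]
Put $\Sigma_a=\sigma^{\otimes J_1}\otimes\nu^{\otimes a}$. This is a
density operator, so H\"older's inequality gives
$\|\Xi\|_1\le\|\Sigma_a^{-1/4}\Xi\Sigma_b^{-1/4}\|_2$. On the right,
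different placements of the $r$ factors $\beta Z$ among the factors
$\sigma^{1/2}$ are orthogonal. There are at most $N^r/r!$ placements, and
each has the norm that appears on the right of (\ref{term}). This proves
(\ref{term}).

Let $n\ge2$, and let $z'$ be an independent copy of $z$. The square of the
last norm in (\ref{term}) is at most
\[
 \E_z1_\cG\,\E_{z'}|\langle\beta^\da\beta Z,Z'\rangle|^r\,
 |\langle\tilde\alpha^\da\tilde\alpha Z,Z'\rangle|^{a+b}
 \le(2n)^n\,\E1_\cG s^n\le(2n)^n(\eta/N)^{n-2}h^2,
\]
by H\"older's inequality and Lemma~\ref{random}(b). Now $n^n\le e^nn!$,
$\sum_{r+a+b=n}(n!/r!a!b!)^{1/2}\le3^n$ and $9\sqrt{2e}<21$. So the terms
of order $n$ contribute at most
\[
 21^n\eta^{(n-2)/2}Nh=42^2\,2^{-n}Nh ,
\]
which is summable in $n$.

For $n=1$, let $\gamma$ be $\beta$ or $\tilde\alpha$. Its operator norm is
at most $\sqrt h$. Since $\E Z=0$, testing against unit vectors and using
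Lemma~\ref{random}(a) gives
\[
 \|\E1_\cG\gamma Z\|=\|\E1_{\cG^c}\gamma Z\|\le\sqrt{h\Pr(\cG^c)} .
\]
By (\ref{term}) these terms contribute at most $C(Nh)^{3/2}$. Finally,
$\|\E1_{\cG^c}(\omega_z^{\otimes N}-\sigma^{\otimes N})\|_1\le2\Pr(\cG^c)$.
Adding the three estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
The choice $A=0$, $B=V$ gives $D_N\le CN\chi$.

For the other bound take optimal splittings $c_k=c_k'+c_k''$ in
(\ref{min}). By (\ref{ends}) we may take $c_0''=0$. Write
$M_k=M_k'+M_k''$, where the $j$th singular value is multiplied by
$c_{kj}'/c_{kj}$ and $c_{kj}''/c_{kj}$ respectively. The squared singular
values of $M_k'$ and $M_k''$ are then at most $c_{kj}'$ and $c_{kj}''$. Put
\begin{align*}
 A(X)&=\sum_{k\ge1}(M_k''X)\tau^{1/2},\\
 B(X)&=(M_0X)\tau^{1/2}+\sum_{k\ge1}
 \Big[(M_k'X)\tau^{1/2}+\big((M_k'X^\da)\tau^{1/2}\big)^\da\Big].
\end{align*}
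These maps satisfy the hypotheses of Lemma~\ref{split}. Since
$\tau\le2\sigma$, we have $\|\alpha\|_2^2\le2\sum_k\|c_k''\|_1$. The bands
$\beta_k$ of $\beta$ have orthogonal ranges, so
$\beta^\da\beta=\sum_{k\in\mathbb Z}\beta_k^\da\beta_k$. The maps $\beta_k$
and $\beta_{-k}$ have the same singular values. By (\ref{norms}),
\begin{equation}\label{triangle}
 \|\beta^\da\beta\|_2\le4\sum_{k\ge0}2^{k/2}\|c_k'\|_2 .
\end{equation}
Thus $h\le4\kappa$.
\end{proof}

\section{Measurements and the Detection of Purity}

To prove Theorem~\ref{upper} we construct an interference observable on the
records. Its variance in the collapsed ensemble is easy to compute. Its
variance for a pure input contains a term cubic in $V$, and the bound
$\omega_z\le d\sigma$ would lose a factor $d$ there. The next lemma avoids
this loss. Put
\[
 \hat V(X)=\tau^{-1/2}V(X)\tau^{-1/2},\qquad
 \Delta_{jl}=V\big((1-\Pi)E_{jl}\big).
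\]
The map $\hat V$ is completely positive, and $\hat V(I)\le I$.

\begin{lemma}\label{cubic}
Let $k\in\mathbb Z$, let $X_1,\dots,X_d$ be $d\times d$ matrices, and let
$Y_j=\hat V(X_j)_{[k]}$. Put $x^2=\sum_j\|X_j\|_2^2$ and
$y^2=\sum_j\|Y_j\tau^{1/2}\|_2^2$. Then
\[
 \Big|\sum_{jl}\tr\big(Y_j(\Delta_{jl})_{[0]}Y_l^\da\big)\Big|
 \le y^2+2\kappa_0x^2 .
\]
\end{lemma}

\begin{proof}
By the singular value decomposition, $X_j=\sum_as_a(u_a)_jW_a$. Here the
$u_a\in\mathbb C^d$ are orthonormal, the matrices $W_a$ are orthonormal,
$s_a>0$ and $\sum s_a^2=x^2$. Put
\[
 R_a=\hat V(W_a)_{[k]},\qquad \Phi(X)=\hat V\big((1-\Pi)X\big)_{[0]} .
\]
Then $y^2=\sum_as_a^2\|R_a\tau^{1/2}\|_2^2$ and
$\|\Phi(X)\tau^{1/2}\|_2=\|M_0X\|_2$. Define Hermitian block matrices by
\begin{gather*}
 Q_{ba}=\sqrt{s_as_b}\,R_b^\da R_a,\\
 T_{ab}=\sqrt{s_as_b}\,\Phi(u_au_b^\da),\qquad
 T'_{ba}=\sqrt{s_as_b}\,\Phi(W_b^\da W_a).
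\end{gather*}
All their entries lie in band $0$, so they commute with $\tau$. On such
block matrices $\Tr_\tau G=\sum_a\tr(\tau G_{aa})$ is a positive trace. Let
$\|G\|_\tau^2=\Tr_\tau G^\da G$. The sum in the lemma equals
$\Tr_\tau(QT)$.

We first show that
\begin{equation}\label{TT}
 \|T'\|_\tau^2\le\kappa_0x^2,\qquad\|T\|_\tau^2\le\kappa_0x^2 .
\end{equation}
Let $\Theta=\sum_{ab}s_as_b|W_b^\da W_a\rangle\langle W_b^\da W_a|$, an
operator on the space of matrices. By (\ref{ends}),
$\|T'\|_\tau^2=\tr(M_0^\da M_0\Theta)\le\kappa_0\|\Theta\|_2$. The entries
of $\Theta$ are a rearrangement of those of
\[
 \sum_bs_b\,(W_b^\da\otimes I)\,\Gamma\,(I\otimes W_b),\qquad
 \Gamma=\sum_as_aW_a\otimes W_a^\da .
\]
This is obtained by applying the matrix $\sum_bs_bW_b^\da\otimes W_b^T$ to
two of the four indices of $\Gamma$. By orthonormality, that matrix and
$\Gamma$ both have Hilbert--Schmidt norm $x$. Hence $\|\Theta\|_2\le x^2$.
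The argument also applies to rectangular $W_a$, and the row vectors
$u_a^\da$ give the bound for $T$. This proves (\ref{TT}).

Next we bound $Q$. Write $\hat V_t=U_t\hat V(\cdot)U_t^\da$. For any
vectors $\phi_a$, formula (\ref{band}), convexity and the Kadison--Schwarz
inequality give
\[
 \Big\|\sum_aR_a\phi_a\Big\|^2
 \le\int_0^{2\pi}\Big\|\sum_a\hat V_t(W_a)\phi_a\Big\|^2\frac{dt}{2\pi}
 \le\sum_{ab}\big\langle\phi_b,\hat V(W_b^\da W_a)_{[0]}\,\phi_a\big\rangle .
\]
Moreover, the block matrix $[\Pi(W_b^\da W_a)]_{ba}$ is at most $I$. In
case (H) it equals $I/d$. In case (P) it is the direct sum over $l$ of the
positive matrices $[(W_b^\da W_a)_{ll}]_{ba}$, whose sum is $I$. The
completely positive subunital map $\hat V(\cdot)_{[0]}$ preserves this
bound. Therefore
\[
 0\le Q\le\operatorname{diag}(s_aI)+T' .
\]
Multiply by $Q$ and take $\Tr_\tau$. This gives
$\|Q\|_\tau^2\le y^2+\|Q\|_\tau\|T'\|_\tau$, and so
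$\|Q\|_\tau\le y+x\sqrt{\kappa_0}$. Finally,
\[
 |\Tr_\tau(QT)|\le x\sqrt{\kappa_0}\,(y+x\sqrt{\kappa_0})
 \le y^2+2\kappa_0x^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
\emph{The observable.}
Let $\mathcal K=\{r,r+K,r+2K,\dots\}$ be a class that attains $\mu$. For
$k\in\mathcal K$ take optimal weights $w_{kj}$ in (\ref{max}), and singular
vectors with $M_kf_{kj}=\sqrt{c_{kj}}\,e_{kj}$ and $f_{kj}\in\cN$. Write
$\iota=(k,j)$. Then $\sum_\iota w_\iota c_\iota=\mu$, and the $e_\iota$ are
orthonormal.

Put $x_k^2=2^{-k}\sum_jw_{kj}^2$. We have $x_k\le1$, and
$x_{r+mK}\le d\,2^{-mK/2}\le d^{1-m}$. Hence
\begin{equation}\label{xk}
 \sum_{k\in\mathcal K}x_k^2\le\sum_{k\in\mathcal K}x_k\le3 .
\end{equation}
Let $F_\iota=e_\iota\tau^{-1/2}$. For a state $\omega$ write
$F_\iota^\omega=F_\iota-\tr(\omega F_\iota)I$. The observer measures the
Hermitian operator
\[
 \mathcal O=\frac1N\sum_{s\ne s'}\sum_\iota w_\iota\,
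 (F_\iota^\sigma)_s\,(F_\iota^\sigma)_{s'}^\da ,
\]
where $s,s'$ label the records.

\emph{Mean and variance.}
In the state $\omega^{\otimes N}$ put
\[
 \zeta_\iota=\tr\big(F_\iota^\da(\omega-\sigma)\big),\qquad
 Y=\sum_\iota w_\iota\zeta_\iota F_\iota,\qquad
 G=\sum_\iota w_\iota F_\iota\otimes F_\iota^\da .
\]
Substitute $F_\iota^\sigma=F_\iota^\omega+\bar\zeta_\iota I$. This splits
$\mathcal O$ into a constant, centered one-record terms and centered
two-record terms. Applied to $(\omega^{1/2})^{\otimes N}$, terms on
different sets of records give orthogonal vectors. Centering acts on these
vectors as an orthogonal projection. Hence
\begin{equation}\label{var}
\begin{split}
 \langle\mathcal O\rangle&=(N-1)\sum_\iota w_\iota|\zeta_\iota|^2,\\
 \operatorname{Var}\mathcal O&\le N\tr\omega(Y+Y^\da)^2
 +\tfrac12\tr\omega^{\otimes2}(G+G^\da)^2 .
\end{split}
\end{equation}
Since $\tau^{1/2}F_\iota=2^{-k/2}e_\iota$, we have
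$\|G(\tau\otimes\tau)^{1/2}\|_2^2=\sum_kx_k^2\le3$. The same holds for
$G^\da$, which is $G$ with its factors exchanged. So for $\omega=\sigma$
the mean is $0$ and the variance is at most $6$. By Lemma~\ref{random}(a),
$\E\omega_z^{\otimes2}\le2\sigma^{\otimes2}$. So for $\omega=\omega_z$ the
last term of (\ref{var}) has mean at most $12$.

\emph{The one-record term.}
For $\omega=\omega_z$ we have
$\zeta_\iota=\sqrt{c_\iota}\,\langle f_\iota,Z\rangle
=\sqrt{c_\iota}\,\langle f_\iota,zz^\da\rangle$. Thus
\[
 Y=\sum_{ij}z_i\bar z_jY_{ij},\qquad
 Y_{ij}=\sum_\iota w_\iota\sqrt{c_\iota}\;
 \overline{(f_\iota)_{ij}}\,F_\iota .
\]
Let $H=\sum z_i\bar z_jH_{ij}$ stand for $Y$ or for $Y^\da$, so that
$H_{ij}=Y_{ij}$ or $H_{ij}=Y_{ji}^\da$. Let $\mathbf H=[H_{ij}]$. In both
cases
\begin{equation}\label{H2}
 \sum_{ij}\|H_{ij}\tau^{1/2}\|_2^2\le\sum_\iota w_\iota^2c_\iota\le\mu .
\end{equation}
Also $\hat V(f_\iota)_{[k]}=2^{k/2}\sqrt{c_\iota}\,F_\iota$, which gives
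\[
 (Y_{ij})_{[k]}=\hat V(X^k_{ij})_{[k]},\qquad
 X^k_{ij}=2^{-k/2}\sum_lw_{kl}\overline{(f_{kl})_{ij}}\,f_{kl},\qquad
 \sum_{ij}\|X^k_{ij}\|_2^2=x_k^2 .
\]
Taking adjoints gives the same representation for $Y^\da$, in the bands
$-k$. Both $\hat V$ and the band projections are complete contractions. By
(\ref{xk}), the operator norm of $\mathbf H$ is therefore at most $3$.

By complete positivity, $V(E_{jl})=v_jv_l^\da$ for some rectangular
matrices $v_j$. Then $\omega_z=v_zv_z^\da$ with $v_z=\sum z_lv_l$, and
$\sum v_lv_l^\da=\sigma$. Since $f_\iota\in\cN$, Lemma~\ref{random}(c)
applies to $h_{ijl}=H_{ij}v_l$. With (\ref{H2}) it gives
\[
 \E\|Hv_z\|_2^2\le2\mu+\sum_{ijl}\tr\big(H_{ij}V(E_{jl})H_{il}^\da\big).
\]
Write $V(E_{jl})=V(\Pi E_{jl})+\Delta_{jl}$. The bands of $\mathbf H$ are
congruent modulo $K$, so only the bands of $\Delta_{jl}$ divisible by $K$
contribute to the trace. There are three contributions.
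\begin{enumerate}
\item The block matrix $[V(\Pi E_{jl})]$ is at most $I\otimes\tau$. By
(\ref{H2}) it contributes at most $\mu$.
\item Band $0$ of $\Delta_{jl}$ couples each band of $\mathbf H$ only to
itself. Apply Lemma~\ref{cubic} to each row $i$ and each band, and sum. By
(\ref{xk}) and (\ref{H2}) the contribution is at most
$\mu+6\kappa_0\le7\mu$.
\item The bands $\pm K,\pm2K,\dots$ form the block matrix
$\mathbf A\tau^{1/2}+\tau^{1/2}\mathbf A^\da$, where
$\mathbf A_{jl}=\sum_{m\ge1}M_{mK}E_{jl}$. By (\ref{ends}),
$\|\mathbf A\|_2^2=\sum_{m\ge1}\kappa_{mK}\le\mu$. The contribution is at
most $2\|\mathbf H\|\,\|\mathbf A\|_2\,\|\mathbf H\tau^{1/2}\|_2\le6\mu$.
\end{enumerate}
In the last two items we used that $\mu$ is at least the sum over the
class $r=0$. Thus $\E\|Hv_z\|_2^2\le16\mu$ for both $H=Y$ and $H=Y^\da$.
Since $\tr\omega_z(Y+Y^\da)^2=\|(Y+Y^\da)v_z\|_2^2$, formula (\ref{var})
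gives
\[
 \E\operatorname{Var}_{\omega_z}\mathcal O\le64N\mu+12 .
\]

\emph{The decision.}
The observer answers ``pure'' if the outcome exceeds
$b=\sqrt{18/\varepsilon}$. By Chebyshev's inequality, the error in the
collapsed ensemble is at most $\varepsilon/3$.

Apply Lemma~\ref{random}(d) to
$TX=(\sqrt{w_\iota c_\iota}\,\langle f_\iota,X\rangle)_\iota$, which has
$\|T\|_2^2=\mu$. For some $t=t(\varepsilon)>0$, the mean of $\mathcal O$ in
$\omega_z^{\otimes N}$ exceeds $(N-1)t\mu$ outside a set of $z$ of
probability $\varepsilon/3$. If $(N-1)t\mu\ge2b$, the error for a pure
input is therefore at most
\[
 \frac\varepsilon3+\frac{4(64N\mu+12)}{\big((N-1)t\mu\big)^2}.
\]
Since $N\le2(N-1)$, this is at most $2\varepsilon/3$ once $(N-1)\mu$
exceeds a constant depending only on $\varepsilon$. Hence
$D_N\ge1-\varepsilon$.
\end{proof}

\section{Decoherence and Local Noise}

First let the interaction be
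$|s_i\rangle\mapsto|O_i\rangle|\phi_i\rangle$, as in the usual theory of
decoherence \cite{Zu}. The $|O_i\rangle$ are orthonormal, and
$|\phi_i\rangle$ is the state of everything that $O$ cannot access. Put
$r_{ij}=\langle\phi_j|\phi_i\rangle$. In case (P),
\[
 V(E_{ij})=\sqrt{p_ip_j}\,r_{ij}E_{ij},\qquad
 \chi^2=\sum_{i\ne j}p_ip_j|r_{ij}|^4 .
\]
The model of \cite{May} has $\phi_i=s_i$, so it is the case $\kappa=0$. For
equal amplitudes and arbitrary overlaps, (\ref{comm}) gives
\[
 N_*\asymp d\,\Big(\sum_{i\ne j}|r_{ij}|^4\Big)^{-1/2}.
\]

Next take a spin-$\frac12$ object in case (P), with any channel and any
amplitudes. Then $L\le2$, and each $M_k$ has rank at most $2$. Hence
$\kappa\asymp\sum_k\|M_k\|_2^2$. In an eigenbasis $|a\rangle$ of $\sigma$,
with eigenvalues $\sigma_a$, this gives
\[
 N_*\asymp1+\frac1\kappa,\qquad
 \kappa\asymp p_1p_2\sum_{ab}
 \frac{|\langle a|\Lambda(E_{12})|b\rangle|^2}{\sigma_a+\sigma_b}.
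\]
So for $d=2$ our quantity reduces to a quantum Fisher information. For the
decoherence channel above, $\kappa\asymp p_1p_2|r_{12}|^2$, whereas
$\chi=\sqrt{2p_1p_2}\,|r_{12}|^2$. Their ratio is unbounded, so the simpler
number $\chi$ cannot replace $\kappa$ in (\ref{main}).

Finally, let $S$ consist of many parts, each transmitted through the same
noisy channel.

\begin{corollary}\label{local}
In case (H), let $d=q^n$ and $\Lambda=\Lambda_1^{\otimes n}$, where
$\Lambda_1$ is any nonconstant channel with $q$-dimensional input. Put
$\sigma_1=\Lambda_1(I/q)$ and
\[
 g=q^{-4}\sum_{ijkl}\Big|\tr\big(\sigma_1^{-1/2}\Lambda_1(E_{ij})\,
 \sigma_1^{-1/2}\Lambda_1(E_{kl})\big)\Big|^2 .
\]
Then, with constants depending only on $\Lambda_1$,
\[
 c\,g^{-n/2}\le N_*\le2+C\,n\,g^{-n/2}.
\]
The factor $n$ can be omitted if all outputs of $\Lambda_1$ commute with
$\sigma_1$.
\end{corollary}

\begin{proof}
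Extend $\beta_V$ to all matrices by the same formula. Then
$\beta_V^\da\beta_V$ is a tensor power, with squared Hilbert--Schmidt norm
$g^n$. Since $\langle\beta_VI,\beta_VX\rangle=\tr X/d$, the identity is an
eigenvector with eigenvalue $1/d$. Hence $\chi^2=g^n-q^{-2n}$. As
$\Lambda_1$ is nonconstant, $g>q^{-2}$, and so $\chi\asymp g^{n/2}$.
Theorem~\ref{lower} gives the lower bound, and (\ref{comm}) gives the last
statement.

For the upper bound put $t_k=2^{k/2}\|c_k\|_2$. As in (\ref{triangle}),
$\chi\le4\sum_kt_k$. Only $O(n)$ bands are nonzero, so some $k$ has
$t_k\ge c\chi/n$. For large $n$ this exceeds $1/d$. For $X\in\cN$, the
Schwarz inequality for $V$ gives
\[
 2^k\|M_kX\|_2^2=\|\tau^{-1/2}V(X)_{[k]}\|_2^2
 \le\tr V(X)^\da\sigma^{-1}V(X)\le\tr V(X^\da X)=\|X\|_2^2/d .
\]
Thus $2^kc_{kj}\le1/d$, and the weights $w_j=2^kc_{kj}/t_k$ are admissible
in (\ref{max}). They give $\mu\ge\kappa_k\ge t_k$, and
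Theorem~\ref{upper} applies. The finitely many remaining $n$ have
$\kappa>0$, so they are covered by enlarging $C$.
\end{proof}

For qubits, $g$ is the sum of the squares of the four eigenvalues of the
one-site operator $\beta_V^\da\beta_V$. The table lists twice these
eigenvalues. The parameters satisfy $0<\lambda\le1$ and $0\le\gamma<1$.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\small
\begin{tabular}{lll}
\hline
Noise on each qubit & Eigenvalues $\times\,2$ & $g^{-n/2}$\\
\hline
Bloch vector multiplied by $\lambda$
 & $1,\lambda^2,\lambda^2,\lambda^2$ & $(4/(1+3\lambda^4))^{n/2}$\\
Off-diagonal entries multiplied by $\lambda$
 & $1,1,\lambda^2,\lambda^2$ & $(2/(1+\lambda^4))^{n/2}$\\
Erasure with probability $1-\lambda$
 & $1,\lambda,\lambda,\lambda$ & $(4/(1+3\lambda^2))^{n/2}$\\
Amplitude damping, $u=\frac{1-\gamma}{1+\gamma}$
 & $1,\sqrt u,\sqrt u,u$ & $(1+\gamma)^n$\\
\hline
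\end{tabular}
\end{center}

In the first three rows $N_*\asymp g^{-n/2}$. In the last row this holds up
to a factor $O(n)$.

\section{Conclusion}

The loss of purity information discussed in \cite{May} is complete exactly
when $\kappa=0$. For any other channel, an observer may still describe its
records by independent collapses with probabilities $|a_i|^2$. No
measurement on much fewer than $1/\kappa$ records refutes that description,
on average over the unknown state. One explicit observable refutes it with
$2+O(L/\kappa)$ records, where $L=O(\log d)$. This observable is a sum of
two-record terms. Hence no other joint measurement can reduce the number of
events by more than a factor $O(\log d)$.

We have not removed the factor $L$ for general channels, or the factor $n$
in Corollary~\ref{local}. Our model also uses the same channel in every
event. Feedback from the observer to the channel would need a separate
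analysis.

\begin{thebibliography}{99}

\bibitem{Br} T.~Breuer, \emph{Synthese} \textbf{107}, 1 (1996).

\bibitem{May} S.~N.~Mayburov, \emph{Quantum Information and Wave Function
Collapse}, arXiv preprint (July 2008).

\bibitem{JM} B.~Janssens, H.~Maassen, \emph{J. Phys. A} \textbf{39}, 9845
(2006).

\bibitem{BPH} F.~G.~S.~L.~Brand\~ao, M.~Piani, P.~Horodecki,
\emph{Nat. Commun.} \textbf{6}, 7908 (2015).

\bibitem{QR} X.-L.~Qi, D.~Ranard, \emph{Quantum} \textbf{5}, 555 (2021).

\bibitem{CCHL} S.~Chen, J.~Cotler, H.-Y.~Huang, J.~Li, \emph{Exponential
separations between learning with and without quantum memory}, FOCS 2021.

\bibitem{CGY} S.~Chen, W.~Gong, Q.~Ye, \emph{Optimal tradeoffs for
estimating Pauli observables}, FOCS 2024.

\bibitem{GHYZ} W.~Gong, J.~Haferkamp, Q.~Ye, Z.~Zhang, \emph{On the sample
complexity of purity and inner product estimation}, arXiv:2410.12712.

\bibitem{AS} S.~Arunachalam, L.~Schatzki, \emph{Optimal stabilizer testing
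and learning with limited quantum memory}, arXiv:2607.02444.

\bibitem{BNL} S.~Bhalerao, T.~Nuradha, F.~Leditzky, \emph{High quantum
local differential privacy breaks entanglement}, arXiv:2609.13418.

\bibitem{CGK} J.~Cotler, W.~Gong, I.~Kannan, \emph{Noisy quantum learning
theory}, arXiv:2512.10929.

\bibitem{OW} R.~O'Donnell, C.~Wadhwa, \emph{Instance-optimal quantum state
certification with entangled measurements}, arXiv:2507.06010.

\bibitem{TKR} K.~Temme, M.~J.~Kastoryano, M.~B.~Ruskai, M.~M.~Wolf,
F.~Verstraete, \emph{J. Math. Phys.} \textbf{51}, 122201 (2010).

\bibitem{DSW} M.~Doosti, R.~Sweke, C.~Wadhwa, \emph{Distributed quantum
property testing with communication constraints}, arXiv:2604.05962.

\bibitem{Ch} K.~Chen, \emph{Distributed property testing with (quantum)
carrier pigeons: tight bounds on state certification}, arXiv:2606.31753.
See also K.~Chen, M.~Doosti, R.~Sweke, C.~Wadhwa, arXiv:2609.08864.

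\bibitem{ACT} J.~Acharya, C.~L.~Canonne, H.~Tyagi,
\emph{IEEE Trans. Inf. Theory} \textbf{66}, 7835 (2020).

\bibitem{CLO} S.~Chen, J.~Li, R.~O'Donnell, \emph{Toward instance-optimal
state certification with incoherent measurements}, COLT 2022.

\bibitem{BOW} C.~B\u adescu, R.~O'Donnell, J.~Wright, \emph{Quantum state
certification}, STOC 2019.

\bibitem{BCG} E.~Blais, C.~L.~Canonne, T.~Gur, \emph{Distribution testing
lower bounds via reductions from communication complexity},
ACM Trans. Comput. Theory \textbf{11} (2019).

\bibitem{OD} R.~O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge
University Press, 2014, Chapters 9 and 11.

\bibitem{Ul} D.~C.~Ullrich, \emph{An extension of the Kahane--Khinchine
inequality in a Banach space}, Israel J. Math. \textbf{62}, 56 (1988).

\bibitem{CW} A.~Carbery, J.~Wright, \emph{Math. Res. Lett.} \textbf{8}, 233
(2001).

\bibitem{Zu} W.~H.~Zurek, \emph{Phys. Rev. D} \textbf{26}, 1862 (1982).

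\end{thebibliography}
\end{document}
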